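\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ddt}[1]{\frac{\mathrm{d}#1}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\title{A normalized combinatorial Ricci flow\\ in spherical background geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combinatorial Ricci flows find ideal circle patterns in Euclidean and hyperbolic background geometry. In the spherical case, Ge, Hua and Zhou obtained a convergent flow by prescribing total geodesic curvatures, but its limit has cone points whose angles are not controlled. In this paper we prescribe the cone angles themselves. We normalize the spherical flow of Chow and Luo so that it preserves area, and we allow all radii and intersection angles in $(0,\pi)$. On the sphere, we prove that Rivin's combinatorial condition holds if and only if the flow converges from every initial metric of area $4\pi$. The convergence is then exponential, and the limit is a circle pattern on the smooth round sphere. This is a discrete form of the theorem of Hamilton and Chow, and it justifies a min-max method of Bobenko, Hoffmann and Springborn. On an arbitrary closed surface, we characterize convergence from all normalized initial data for generic prescribed cone angles.

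\medskip\noindent
\textbf{Mathematics Subject Classification (2020):} 52C26, 53E20, 51M10, 03C64
\end{abstract}

\section{Introduction}

Circle patterns entered hyperbolic geometry through the work of Thurston \cite{Th}. Rivin \cite{Riv96} determined the intersection angles of ideal circle patterns on the sphere, or equivalently the dihedral angles of convex ideal polyhedra in $\mathbb H^3$. In Euclidean and hyperbolic background geometry, circle patterns minimize convex potentials; see \cite{CdV,BS}.

Chow and Luo \cite{CL} proposed to find them by a combinatorial Ricci flow. Its spherical form is
\begin{equation}\label{CL}
\ddt{r_v}=-K_v\sin r_v,
\end{equation}
where $K_v$ is $2\pi$ minus the cone angle at the center of the circle $v$. The Euclidean and hyperbolic forms converge under natural combinatorial conditions, also for ideal patterns \cite{GHZ21}. The spherical case was left open. Here the potential is not convex, and by M\"obius invariance the equilibria on the sphere form a noncompact set.

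Nie \cite{Nie} restored convexity by prescribing the total geodesic curvature $L_v$ of each circle. For intersection angles and radii in $(0,\frac\pi2)$, Ge, Hua and Zhou \cite{GHZ} characterized the convergence of the associated flow
\begin{equation}\label{GHZ}
\ddt{r_v}=\tfrac12(L_v-\hat L_v)\sin 2r_v .
\end{equation}
Later papers treat Calabi flows \cite{LZ}, degenerate patterns \cite{HLSZ}, infinite decompositions \cite{LLY} and Thurston's iteration \cite{LHQS}. All of them prescribe total geodesic curvatures and leave the cone angles free. To obtain a smooth metric from \eqref{GHZ} one must take $\hat L_v=2\pi\cos r_v^*$, which requires knowing the final radii $r^*$ in advance.

Smooth patterns on the sphere can be reduced to a Euclidean problem by stereographic projection \cite{BS}. Working directly on the sphere, Bobenko, Hoffmann and Springborn \cite{BHS} suggested maximizing the potential in one direction and minimizing it in the others. They reported that this works well in practice, but we know of no proof. In this paper we show that \eqref{CL}, normalized to preserve area, converges to the smooth pattern from all initial data of the correct area.

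\subsection{Spherical circle patterns on surfaces}

Let $G=(V,E,F)$ be a closed 2-cell embedding of a finite loopless graph in a closed connected surface $\Sigma$. Thus the closure of each face is a disk bounded by a cycle of $G$. Put $N=|V|$, and write $e<f$ if the edge $e$ lies on the face $f$. For $X\subseteq V$, let $E(X)$, $E[X]$ and $\partial X$ be the sets of edges with at least one, both, and exactly one endpoint in $X$. A function on $V$ or $E$ is evaluated on subsets by summation.

Fix intersection angles $\Theta:E\to(0,\pi)$ and put $\Phi=\pi-\Theta$. Choose a point $v_f$ in each face $f$. Given radii $r\in(0,\pi)^V$, we realize the triangle $vwv_f$, for each $e=\{v,w\}<f$, as the spherical triangle with
\[
|vv_f|=r_v,\qquad |wv_f|=r_w,\qquad \angle vv_fw=\Phi(e).
\]
Gluing these triangles gives a spherical cone metric on $\Sigma$. It carries an ideal circle pattern, whose circle centered at $v$ has radius $r_v$ and passes through the adjacent points $v_f$. For $r_v<\frac\pi2$ and $\Theta\le\frac\pi2$ this is the construction of \cite{GHZ}.

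The cone angle at $v_f$ is $\sum_{e<f}\Phi(e)$. We denote the cone angle at $v$ by $\alpha_v$, so that $L_v=\alpha_v\cos r_v$. The total area $A=A(r)$ takes values in $(0,4\Phi(E))$ and satisfies $A=\alpha(V)-2\Theta(E)$; see Section~\ref{sec:2}.

\subsection{Normalized combinatorial Ricci flows}

Given target cone angles $\hat\alpha\in(0,\infty)^V$, put
\[
K_v=\hat\alpha_v-\alpha_v,\qquad \hat A=\hat\alpha(V)-2\Theta(E).
\]
We always assume $0<\hat A<4\Phi(E)$, which is necessary for solving $K=0$. The \emph{normalized flow} is
\begin{equation}\label{flow}
\ddt{r_v}=-(K_v-\lambda)\sin r_v,\qquad
\lambda=\frac{\sum_w m_wK_w}{\sum_w m_w},\qquad m_w=\sin r_w\frac{\partial A}{\partial r_w}>0 .
\end{equation}
The choice of $\lambda$ keeps $A$ constant. We call $r$ \emph{normalized} if $A(r)=\hat A$. Any $r$ becomes normalized after multiplying all the numbers $\tan\frac{r_v}{2}$ by a unique common factor. A solution \emph{converges} if $r(t)$ has a limit in $(0,\pi)^V$.

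The \emph{round case} is the following: $\Sigma$ is the sphere, the graph is simple and 3-connected, $\hat\alpha\equiv2\pi$, and
\begin{equation}\label{face}
\sum_{e<f}\Phi(e)=2\pi,\qquad\forall f\in F.
\end{equation}
Condition \eqref{face} says that no $v_f$ is a cone point. It gives $\Phi(E)=\pi|F|$, and hence $\hat A=4\pi$ by Euler's formula. Our main result is a discrete analogue of the theorem of Hamilton \cite{Ham} and Chow \cite{Chow} on the Ricci flow on $S^2$.

\begin{thm}\label{thm1}
In the round case, with arbitrary $\Theta:E\to(0,\pi)$ satisfying \eqref{face}, the following are equivalent:
\begin{enumerate}[i.]
\item The flow \eqref{flow} converges for all initial data of area $4\pi$.
\item The flow \eqref{flow} converges for some initial data of area $4\pi$.
\item Every simple cycle $\gamma$ of $G$ that does not bound a face satisfies
\begin{equation}\label{condition}
\sum_{e\in\gamma}\bigl(\pi-\Theta(e)\bigr)>2\pi .
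\end{equation}
\end{enumerate}
In this case the convergence is exponentially fast. The limit is a circle pattern on the round sphere without cone points, and any two limits differ by a M\"obius transformation.
\end{thm}

The existence of the limiting pattern is Rivin's theorem; the new assertion is the global convergence. The same method determines when the original flow \eqref{CL} converges.

\begin{thm}\label{thm2}
Assume the round case and \eqref{condition}. For every $r^0\in(0,\pi)^V$ there is exactly one $c>0$ such that the solution of \eqref{CL} with $\tan\frac{r_v(0)}2=c\tan\frac{r^0_v}2$ for all $v$ converges. This solution converges exponentially fast to a circle pattern on the round sphere.
\end{thm}

For general $\Sigma$, $\Theta$ and $\hat\alpha$, and for $\emptyset\ne X\subsetneq V$, define
\[
D(X)=\hat\alpha(X)-2\Theta(E[X])-\min\Bigl\{\hat A,\ \tfrac12\hat A+2\Phi(E[X]),\ 4\Phi(E[X])+2\Phi(\partial X)\Bigr\}.
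\]

\begin{thm}\label{thm3}
If $D(X)>0$ for all $X$, then for all normalized initial data the flow \eqref{flow} converges to a spherical circle pattern with cone angles $\hat\alpha$. If $D(X)<0$ for some $X$, then it fails to converge for a nonempty open set of normalized initial data.
\end{thm}

This is a necessary and sufficient condition for all $\hat\alpha$ outside finitely many hyperplanes. It resembles Troyanov's subcritical condition \cite{Tro}, and it gives an existence result for the spherical problem raised by Schlenker \cite{Sch}. We claim no uniqueness in Theorem~\ref{thm3}. We settle the borderline $\min D=0$ only in the round case, where $D$ vanishes on the vertex set of each face. As a by-product, Proposition~\ref{obtuse} extends the theorem of \cite{GHZ} to all $\Theta\in(0,\pi)$.

We outline the proof of Theorem~\ref{thm1}. The flow \eqref{flow} is the negative gradient flow of the reduced potential of \cite{BHS}. This function is bounded below but not proper, so the difficulty is to keep trajectories from escaping to infinity. We show that along a degenerating sequence of almost smooth patterns, all circles pass close to one point. A holonomy relation then gives $\sum_vK_v\cos r_v=o(|K|)$. This is a discrete Kazdan--Warner identity \cite{KW}; Struwe \cite{Str} used the smooth identity for the Ricci flow on $S^2$. It implies that the gradient cannot become radial at infinity, and an o-minimality argument then excludes escape.

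Section~\ref{sec:2} sets up the variational principle. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:3}, and Theorem~\ref{thm3} in Section~\ref{sec:4}. Two lemmas are proved in the appendix.

\section{Variational principle}\label{sec:2}

The variables, the angle formula and the potentials below come from \cite{Spr,BHS}. Put $u_v=\ln\tan\frac{r_v}2\in\R$, so that $\cos r_v=-\tanh u_v$ and $\sin r_v=1/\cosh u_v$. Let $\one=(1,\dots,1)$ and $\osc u=\max u-\min u$. The flows \eqref{CL} and \eqref{flow} become $u'=-K$ and $u'=-K+\lambda\one$.

For $\psi\in(0,\pi)$ define
\[
g_\psi(x)=\frac\psi2+\arctan\Bigl(\tan\frac\psi2\tanh\frac x2\Bigr),\qquad I_\psi(x)=\int_{-\infty}^xg_\psi .
\]
Then $g_\psi$ is an increasing bijection from $\R$ onto $(0,\psi)$, and
\[
g_\psi(x)+g_\psi(-x)=\psi,\qquad g_\psi'(x)=\frac{\sin\psi}{2(\cosh x+\cos\psi)} .
\]
Hence $I_\psi$ is convex, $I_\psi(x)-I_\psi(-x)=\psi x$, and $I_\psi(x)-\psi x^+$ is bounded, where $x^\pm=\max\{\pm x,0\}$.

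The two triangles at an edge $e=\{v,w\}$ are congruent. Let $\beta_{v,e}$ be their angle at $v$, and let $d_e$ be the length of $e$. If we lay both triangles on the unit sphere, their apexes are mirror images at Euclidean distance
\begin{equation}\label{chord}
\ell_e=2\sin r_v\sin\beta_{v,e}=2\sin r_w\sin\beta_{w,e}.
\end{equation}

\begin{lem}\label{vari}
Put $a_e=g_{\Phi(e)}(u_v+u_w)$. Each triangle at $e$ has area $2a_e$, and
\[
\beta_{v,e}=g_{\Theta(e)}(u_w-u_v)+a_e,\qquad
2\frac{\partial\beta_{v,e}}{\partial u_w}=\frac{\ell_e}{\sin d_e},\qquad
2\frac{\partial\beta_{v,e}}{\partial u_v}=-\ell_e\cot d_e .
\]
\end{lem}

The computation is in the appendix. It follows that $A=4a(E)$ is strictly increasing in each $u_v$. Summing $\alpha_v=2\sum_{e\ni v}\beta_{v,e}$ over $X\subseteq V$ gives
\begin{equation}\label{sum}
\alpha(X)=2\Theta(E[X])+4a(E[X])+2a(\partial X)+2\sum_{\substack{e=\{v,w\}\\ v\in X,\ w\notin X}}g_{\Theta(e)}(u_w-u_v).
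\end{equation}
In particular $\sum_vK_v=\hat A-A$. Define the potential
\[
\cS(u)=\sum_{v}\hat\alpha_vu_v-2\sum_{e=\{v,w\}}\Bigl(\Theta(e)u_w-I_{\Theta(e)}(u_w-u_v)+I_{\Phi(e)}(u_v+u_w)\Bigr).
\]
Each summand is symmetric in $v$ and $w$, and $\nabla\cS=K$ by Lemma~\ref{vari}. Uniformly in $u$,
\begin{equation}\label{trop}
\cS(u)=\sum_v\hat\alpha_vu_v-2\sum_{e=\{v,w\}}\Bigl(\Theta(e)\min\{u_v,u_w\}+I_{\Phi(e)}(u_v+u_w)\Bigr)+O(1).
\end{equation}

Let $\R^V_0=\{y\in\R^V:\sum_vy_v=0\}$. For $y\in\R^V_0$, the derivative of $s\mapsto\cS(y+s\one)$ is $\hat A-A(y+s\one)$. It decreases from $\hat A$ to $\hat A-4\Phi(E)$ and has a unique simple zero $s(y)$. Hence the \emph{reduced potential}
\[
\cF(y)=\max_s\cS(y+s\one)=\cS(y+s(y)\one)
\]
is real analytic on $\R^V_0$. The map $y\mapsto u=y+s(y)\one$ is an analytic parametrization of the normalized metrics, and $\nabla\cF(y)=K(u)$. Projecting $u'=-K+\lambda\one$ to $\R_0^V$, we see that for normalized data \eqref{flow} is equivalent to
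\begin{equation}\label{grad}
y'=-\nabla\cF(y).
\end{equation}

\begin{lem}\label{growth}
There is a constant $C$ such that $\cF(y)\ge(\min_XD(X))\osc y-C$. If $y_X$ is the orthogonal projection of the indicator $\one_X$ to $\R^V_0$, then $\cF(Ty_X)=TD(X)+O(1)$ as $T\to+\infty$.
\end{lem}

\begin{proof}
Let $u=y+s(y)\one$, so that $a(E)=\hat A/4$. By convexity, $I_{\Phi(e)}(u_v+u_w)\le I_{\Phi(e)}(0)+a_e(u_v+u_w)$. Insert this in \eqref{trop} and write $u=(\min u)\one+\int_{\min u}^{\max u}\one_{X_\tau}\,d\tau$, where $X_\tau=\{v:u_v>\tau\}$. The coefficient of $\min u$ is $\hat A-4a(E)=0$, so
\[
\cF(y)\ge\int_{\min u}^{\max u}\Bigl(\hat\alpha(X_\tau)-2\Theta(E[X_\tau])-4a(E[X_\tau])-2a(\partial X_\tau)\Bigr)d\tau-C.
\]
Since $0<a_e<\Phi(e)$ and $a(E)=\hat A/4$, the quantity $4a(E[X])+2a(\partial X)$ is at most each of the three terms in the minimum defining $D(X)$. This proves the lower bound.

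By \eqref{trop}, $\cS(T\one_X+s\one)$ differs by a bounded amount from
\[
T\bigl(\hat\alpha(X)-2\Theta(E[X])\bigr)+\hat As-4\Phi(E[X])(T+s)^+-2\Phi(\partial X)(T+2s)^+-4\Phi(E[V\setminus X])s^+ .
\]
This piecewise linear function of $s$ attains its maximum at one of $s=-T,-\frac T2,0$. The largest of these three values is $TD(X)$.
\end{proof}

\section{The proof of the main theorem}\label{sec:3}

We begin with long time existence, which holds for all $\Sigma$, $\Theta$ and $\hat\alpha$.

\begin{thm}\label{longtime}
For all initial data in $(0,\pi)^V$, each of the flows \eqref{CL} and \eqref{flow} has a unique solution on $[0,\infty)$.
\end{thm}

\begin{proof}
In the variable $u\in\R^V$ both vector fields are smooth. They are bounded, because $0<\alpha_v<2\pi\deg v$ and $|\lambda|\le\max_v|K_v|$.
\end{proof}

For the rest of this section we are in the round case. We recall two results on polytopes. A convex polytope $Q$ inscribed in the unit sphere is an ideal polyhedron in the Klein model of $\mathbb H^3$. We say that $Q$ has \emph{type} $(G,\Theta)$ if its facets, edges and vertices correspond to $V$, $E$ and $F$, respecting incidence, and its hyperbolic dihedral angle at each $e$ is $\Theta(e)$.

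\begin{thm}[Rivin \cite{Riv94,Riv96}]\label{Rivin}
A polytope of type $(G,\Theta)$ exists if and only if \eqref{face} and \eqref{condition} hold. It is unique up to isometries of $\mathbb H^3$.
\end{thm}

\begin{thm}[Lov\'asz \cite{Lov}, Izmestiev {\cite[Theorem 2.4]{Izm}}]\label{Izm}
Let $Q\subset\R^3$ be a three-dimensional convex polytope. For adjacent facets $v,w$, let $\ell_{vw}$ be the length of their common edge and $d_{vw}$ the angle between their outer normals. Put $M_{vw}=\ell_{vw}/\sin d_{vw}$ for adjacent facets, $M_{vw}=0$ for other $v\ne w$, and $M_{vv}=-\sum_{w\sim v}\ell_{vw}\cot d_{vw}$. Then $\dim\ker M=3$.
\end{thm}

We also need a convergence criterion for gradient flows. By Speissegger's theorem \cite{Spe}, there is an o-minimal expansion of the real field with the following property.
\begin{itemize}
\item[(P)] If $J$ is an open interval, $P:J\times\R\to\R$ is definable and $C^1$, and $\chi'=P(\sigma,\chi)$ on $J$, then $\chi$ is definable.
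\end{itemize}
``Definable'' refers to this structure, with real parameters. By (P), the functions $\exp$, $\arctan$ and $I_\psi$ are definable. Hence so are $\cS$ and $\cF$.

\begin{lem}\label{escape}
Let $H:\R^n\to\R$ be real analytic and definable. Suppose that there is no sequence $y^k$ with
\begin{equation}\label{radial}
|y^k|\to\infty,\qquad 0\ne\nabla H(y^k)\to0,\qquad \frac{\nabla H(y^k)}{|\nabla H(y^k)|}+\frac{y^k}{|y^k|}\to0 .
\end{equation}
Then every solution $y:[0,\infty)\to\R^n$ of $y'=-\nabla H(y)$ along which $H$ is bounded below converges to a critical point.
\end{lem}

This lemma is proved in the appendix. We next identify the equilibria.

\begin{lem}\label{equil}
$K(u)=0$ if and only if there is a polytope $Q$ of type $(G,\Theta)$ whose facet $v$ lies in the plane $\{x\cdot n_v=\cos r_v\}$ for each $v$, where $n_v$ is its outer unit normal. We then write $u=u(Q)$.
\end{lem}

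\begin{proof}
Suppose $K(u)=0$. The glued surface has no cone points, so it is isometric to the unit sphere. Let $n_v$ and $p_f$ be the positions of $v$ and $v_f$. The angle of a face $f$ at a vertex $v$ is $\beta_{v,e}+\beta_{v,e'}$ for two edges $e,e'$ at $v$. It is less than $\alpha_v/2=\pi$, since $\deg v\ge3$. So the faces are convex spherical polygons, and the cones over them form a complete fan in $\R^3$.

Put $h(x)=p_f\cdot x$ on the cone over $f$. This is well defined, since $p_f\cdot n_v=\cos r_v$ for every face $f$ at $v$. If $f$ and $f'$ share an edge, then $p_{f'}$ is the mirror image of $p_f$ in their common wall, and $p_f$ lies strictly on the side of $f$. Thus $h$ is strictly convex across each wall. It is therefore the support function of $Q=\operatorname{conv}\{p_f\}$, whose normal fan is the given fan. The facet $v$ cuts off the spherical cap with center $n_v$ and radius $r_v$. The hyperbolic dihedral angle at $e=\{v,w\}<f$ is the angle at $p_f$ of the region outside the two caps, namely $\pi-\angle n_vp_fn_w=\Theta(e)$.

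Conversely, let $Q$ have type $(G,\Theta)$, with vertices $p_f$. The tangent plane of the sphere at $p_f$ meets $Q$ only at $p_f$, so $p_f$ lies in the interior of its own normal cone. Hence the triangles $n_vn_wp_f$ tile the sphere. They have sides $r_v,r_w$ and included angle $\Phi(e)$, so $\alpha\equiv2\pi$.
\end{proof}

The next three lemmas control the flow at infinity. Let $G[X]$ be the subgraph induced by $X$.

\begin{lem}\label{comb}
Assume \eqref{condition}. Let $\emptyset\neq X\subsetneq V$ and $B(X)=\pi|X|-\Theta(E[X])$. If $G[X]$ is a forest, then $B(X)\ge\pi+\Phi(E[X])$. Otherwise $B(X)\ge2\pi$, with equality only if $G[X]$ is the boundary of a face. In particular $D(X)\ge0$.
\end{lem}

\begin{proof}
We have $B(X)=\pi(|X|-|E[X]|)+\Phi(E[X])$, which settles the case of a forest.

Suppose that $G[X]$ contains a cycle and has $c$ components and $m$ complementary regions. Then $|X|-|E[X]|+m=1+c$. The boundary of each region $U$ contains a simple cycle $\gamma_U$, and $\Phi(\gamma_U)\ge2\pi$ by \eqref{face} and \eqref{condition}. Each edge borders at most two regions, so $\Phi(E[X])\ge\pi m$. Hence $B(X)\ge\pi(1+c)\ge2\pi$.

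If equality holds, then $G[X]$ is connected, each $\gamma_U$ bounds a face of $G$, and each edge of $G[X]$ lies on $\gamma_U$ for two regions $U$. Thus $\gamma_U$ is the whole boundary of $U$. Choose $U$ containing a vertex outside $X$. Then $U$ is one of the two disks bounded by $\gamma_U$, and a face of $G$ is the other. So $G[X]=\gamma_U$.

Finally, $D(X)\ge2B(X)-\min\{4\pi,2\pi+2\Phi(E[X])\}\ge0$.
\end{proof}

\begin{lem}\label{degen}
Assume \eqref{condition}. Let $u^k\in\R^V$ satisfy $|u^k|\to\infty$ and $K(u^k)\to0$. Then there is a constant $C$ with
\begin{equation}\label{straddle}
\max u^k\ge-C,\qquad \min u^k\le C,\qquad \osc u^k\to\infty .
\end{equation}
After passing to a subsequence, there is a face $f_0$ such that $\ell_e(u^k)\to0$ for every edge $e$ not on $f_0$.
\end{lem}

\begin{proof}
Since $\sum_vK_v=4\pi-A$, we have $A(u^k)\to4\pi$. On the other hand, $A\to0$ if $\max u\to-\infty$, and $A\to4\pi|F|>4\pi$ if $\min u\to+\infty$. This proves \eqref{straddle}.

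Pass to a subsequence along which each $\max u^k-u^k_v$ has a limit in $[0,\infty]$ and each $a_e(u^k)$ has a limit $a_e\in[0,\Phi(e)]$. Then $a(E)=\pi$. Let $X$ be the set of $v$ for which the first limit is finite. It is nonempty and proper, and $u^k_w-u^k_v\to-\infty$ for $v\in X$ and $w\notin X$. In the limit, \eqref{sum} gives
\begin{equation}\label{limit}
B(X)=2a(E[X])+a(\partial X)=\pi+a(E[X])-a(E[V\setminus X]).
\end{equation}

If $G[X]$ is a forest, then \eqref{limit} and Lemma~\ref{comb} force $a_e=\Phi(e)$ on $E[X]$ and $a_e=0$ on $E[V\setminus X]$. So $|u^k_v+u^k_w|\to\infty$ on these edges, while $|u_v^k-u_w^k|\to\infty$ on $\partial X$. In this case let $f_0$ be any face.

Otherwise $2\pi\le B(X)\le\pi+a(E[X])\le2\pi$. Then $G[X]$ is the boundary of a face $f_0$, and $a_e=0$ for $e\notin E[X]$. So $u_v^k+u_w^k\to-\infty$ on every edge not on $f_0$.

In both cases $\max\{|u^k_v|,|u^k_w|\}\to\infty$ for each edge $e=\{v,w\}$ not on $f_0$. By \eqref{chord}, $\ell_e\le2\min\{\sin r_v,\sin r_w\}\to0$.
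\end{proof}

\begin{lem}[Discrete Kazdan--Warner estimate]\label{KW}
There is a constant $C$, depending only on $G$, such that for each face $f_0$ and each $u$ with $|K(u)|\le1$,
\[
\Bigl|\sum_vK_v\cos r_v\Bigr|\le C|K|\Bigl(|K|+\max_{e\text{ not on }f_0}\ell_e\Bigr).
\]
\end{lem}

\begin{proof}
By \eqref{face}, $\Sigma\setminus V$ is locally isometric to the unit sphere. So we may develop it along paths from a base point $v_{f_1}$, where $f_1\ne f_0$. Let $q$ be the image of the base point. All paths below are chosen in the topological surface, independently of $u$.

Join the base point to the vertices by simple arcs that are otherwise disjoint. Let $\gamma_v$ be the loop that follows the arc to $v$, encircles $v$ once positively, and returns. These loops generate $\pi_1(\Sigma\setminus V)$, and their product in a suitable order is trivial. Let $n_v$ be the developed endpoint of the arc to $v$. The holonomy $R_v\in SO(3)$ of $\gamma_v$ is the rotation about $n_v$ through $\alpha_v=2\pi-K_v$. Thus $R_vx=x-K_v\,n_v\times x+O(K_v^2)$ for unit vectors $x$. Expanding the relation $\prod_vR_v=\mathrm{Id}$ gives
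\begin{equation}\label{balance}
\Bigl|\sum_vK_vn_v\Bigr|\le C|K|^2 .
\end{equation}

The complement of the closure of $f_0$ is an open disk, and every vertex lies on at least two faces. So for each $v$ there are distinct faces $f_1,\dots,f_j$, all different from $f_0$, such that consecutive ones share an edge and $v$ lies on $f_j$. The shared edges are not on $f_0$. Develop the path that visits $v_{f_1},\dots,v_{f_j}$ across these edges and then follows the radius to $v$. Let $q'$ and $n'_v$ be the resulting images of $v_{f_j}$ and $v$. Then
\[
q'\cdot n'_v=\cos r_v,\qquad |q'-q|\le|F|\max_{e\text{ not on }f_0}\ell_e .
\]
The point $n'_v$ is obtained from $n_v$ by applying a fixed word in the rotations $R_w^{\pm1}$, so $|n_v'-n_v|\le C|K|$. Therefore
\[
|q\cdot n_v-\cos r_v|\le C\Bigl(|K|+\max_{e\text{ not on }f_0}\ell_e\Bigr).
\]
Taking the inner product of $\sum_vK_vn_v$ with $q$ and using \eqref{balance} finishes the proof.
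\end{proof}

\begin{prop}\label{nonradial}
Assume \eqref{condition}. Then neither $\cF$ nor $\cS$ admits a sequence satisfying \eqref{radial}.
\end{prop}

\begin{proof}
Suppose that $y^k$ is such a sequence. In the case of $\cF$ put $u^k=y^k+s(y^k)\one$, and in the case of $\cS$ put $u^k=y^k$. In both cases $|u^k|\to\infty$ and the gradient is $K(u^k)$. By Lemmas~\ref{degen} and~\ref{KW}, along a subsequence $\sum_vK_v(u^k)\tanh u^k_v=o(|K(u^k)|)$. By \eqref{radial}, this means
\begin{equation}\label{contra}
\sum_vy_v^k\tanh u_v^k=o(|y^k|).
\end{equation}

For $\cS$, the left side is at least $\sum_v|u_v^k|-N$, a contradiction. For $\cF$, it equals
\[
\frac1{2N}\sum_{v,w}(u^k_v-u^k_w)(\tanh u^k_v-\tanh u^k_w)\ \ge\ \frac{\osc u^k}{N}\bigl(\tanh\max u^k-\tanh\min u^k\bigr).
\]
By \eqref{straddle}, the last factor is bounded below by a positive constant for large $k$. Since $|y^k|\le\sqrt N\osc u^k$, this contradicts \eqref{contra}.
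\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm1}]
The implication i$\Rightarrow$ii is trivial. For ii$\Rightarrow$iii, the limit of a convergent solution of \eqref{grad} is a critical point of $\cF$, so $K=0$ there. Lemma~\ref{equil} and Theorem~\ref{Rivin} give \eqref{condition}.

For iii$\Rightarrow$i, Lemmas~\ref{growth} and~\ref{comb} show that $\cF$ is bounded below. By Proposition~\ref{nonradial} and Lemma~\ref{escape}, every solution of \eqref{grad} converges to a critical point. Hence $u(t)\to u^*$ with $K(u^*)=0$. By Lemma~\ref{equil}, $u^*=u(Q)$ for a polytope $Q$ of type $(G,\Theta)$. By Theorem~\ref{Rivin}, any two limits differ by a M\"obius transformation.

It remains to estimate the rate. The plane of the facet $v$ corresponds to the unit spacelike vector $(-\sinh u_v^*,\,n_v\cosh u_v^*)\in\R^{1,3}$. A Lorentz boost with small velocity $\xi\in\R^3$ therefore changes $u_v^*$ by $-\xi\cdot n_v+O(|\xi|^2)$. Since the $n_v$ span $\R^3$, the boosts of $Q$ give a three-dimensional submanifold $\mathcal M$ of critical points of $\cS$ through $u^*$.

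By Lemma~\ref{vari}, the Hessian of $\cS$ at $u^*$ is $-M$, where $M$ is the matrix of Theorem~\ref{Izm} for $Q$. Its kernel contains $T_{u^*}\mathcal M$ and has dimension three, so it equals $T_{u^*}\mathcal M$. Consequently, near $u^*$,
\[
|\cS(u)-\cS(u^*)|\le C\operatorname{dist}(u,\mathcal M)^2\le C'|K(u)|^2 .
\]
The function $\varepsilon(t)=\cS(u(t))-\cS(u^*)$ decreases to zero, with $\varepsilon'=-|K|^2$. For large $t$ we get $\varepsilon'\le-\varepsilon/C'$, and $|K|\le-2\sqrt{C'}(\sqrt\varepsilon)'$ as long as $\varepsilon>0$. Since $|u'|\le(1+\sqrt N)|K|$, it follows that
\[
|u(t)-u^*|\le(1+\sqrt N)\int_t^\infty|K|\le C''\sqrt{\varepsilon(t)},
\]
which decays exponentially.
\end{proof}

The following consequence is a discrete analogue of Onofri's inequality. It justifies the method of \cite{BHS} for unbranched patterns on the sphere.

\begin{cor}\label{Onofri}
Assume \eqref{condition}. Then $\cS$ takes a single value $\cS^*$ on $\{K=0\}$. If $A(u)=4\pi$, then $\cS(u)\ge\cS^*$, with equality if and only if $K(u)=0$. Thus every critical point of $\cF$ is a global minimum.
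\end{cor}

\begin{proof}
The vector $u(Q)$ does not change when $Q$ is reflected in a plane through the origin. So by Lemma~\ref{equil} and Theorem~\ref{Rivin}, $\{K=0\}$ is the image of the connected group $\mathrm{Isom}^+(\mathbb H^3)$ under a smooth map. Since $\nabla\cS=K$, the function $\cS$ is constant on this set. The rest follows from Theorem~\ref{thm1}, because $\cS$ strictly decreases along nonconstant normalized solutions of \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u^0$ correspond to $r^0$, and let $u^s(t)$ solve $u'=-\nabla\cS(u)$ with $u^s(0)=u^0+s\one$. By Corollary~\ref{Onofri}, $\{\cS<\cS^*\}$ is the disjoint union of the open sets
\[
U_\pm=\{\cS<\cS^*,\ \pm(A-4\pi)>0\},
\]
and each of them is forward invariant. Let $J_\pm$ be the set of $s$ for which $u^s$ enters $U_\pm$. These sets are open and disjoint. As $s\to\pm\infty$, we have $\cS(u^0+s\one)\to-\infty$, while the area tends to $4\pi|F|$ and $0$ respectively. So both sets are nonempty.

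Since $\R$ is connected, some $s$ lies in neither set. Then $\cS(u^s(t))\ge\cS^*$ for all $t$, and $u^s$ converges to a zero of $K$ by Proposition~\ref{nonradial} and Lemma~\ref{escape}. The estimate of the rate in the proof of Theorem~\ref{thm1} applies without change.

Suppose that $u^s$ and $u^{\tilde s}$ both converge, where $s<\tilde s$. By Lemma~\ref{vari}, $\partial\alpha_v/\partial u_w\ge0$ for $v\ne w$. So $\delta=u^{\tilde s}-u^s$ solves a linear system with nonnegative off-diagonal coefficients, and its components stay positive. Moreover
\[
\ddt{}\sum_v\delta_v=A(u^{\tilde s})-A(u^s)>0 .
\]
Hence the two limits are ordered and distinct, and so they have different areas. But both have area $4\pi$, a contradiction.
\end{proof}

\section{Prescribed curvatures on closed surfaces}\label{sec:4}

We return to arbitrary $\Sigma$, $\Theta$ and $\hat\alpha$.

\begin{proof}[Proof of Theorem \ref{thm3}]
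If all $D(X)$ are positive, then $\cF$ is proper and bounded below by Lemma~\ref{growth}. So every solution of \eqref{grad} is bounded. Since $\cF$ is analytic, the solution converges to a critical point by \L ojasiewicz's theorem \cite[Theorem 2.2]{AMA}. At that point $\alpha=\hat\alpha$.

If some $D(X)$ is negative, then $\cF$ is unbounded below by Lemma~\ref{growth}. Being definable, $\cF$ has only finitely many critical values. The set where $\cF$ is smaller than all of them is open and nonempty, and no solution starting there converges.
\end{proof}

Note that $D(V\setminus Y)\ge2\Theta(E(Y))-\hat\alpha(Y)$. So the flow converges whenever $\hat\alpha(Y)<2\Theta(E(Y))$ for all nonempty proper $Y\subset V$, under our standing assumption on $\hat A$. The same inequalities govern the flow \eqref{GHZ}. For completeness we show that \eqref{trop} removes the restriction on angles in \cite{GHZ}. This is a minor extension, as Nie \cite{Nie} already proved the convexity for all angles.

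\begin{prop}\label{obtuse}
Let $\Theta:E\to(0,\pi)$ and $\hat L\in(0,\infty)^V$. The flow \eqref{GHZ} converges in $(0,\frac\pi2)^V$ for all initial data if and only if $\hat L(X)<2\Theta(E(X))$ for all nonempty $X\subseteq V$. In that case it converges exponentially fast to the unique solution of $L=\hat L$.
\end{prop}

\begin{proof}
Put $x_v=\ln\cot r_v$ and $\mathcal E(x)=\cS_0(u)-\sum_v\hat L_vx_v$, where $\cS_0$ is $\cS$ with $\hat\alpha$ replaced by $0$. Since $du_v/dx_v=-\cos r_v$, we have $\nabla\mathcal E=L-\hat L$, and \eqref{GHZ} reads $x'=-\nabla\mathcal E$. By Lemma~\ref{vari} and the law of cosines, the Hessian of $\mathcal E$ has nonpositive off-diagonal entries and row sums
\[
\cos r_v\sin^2r_v\sum_{e\ni v}(2\beta_{v,e}-\sin2\beta_{v,e})>0 .
\]
It is therefore positive definite.

Here $u_v<0$ and $-u_v=x_v^++O(1)$. With $X_\tau=\{v:x_v>\tau\}$, formula \eqref{trop} gives
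\[
\mathcal E(x)=\int_0^\infty\bigl(2\Theta(E(X_\tau))-\hat L(X_\tau)\bigr)d\tau+\sum_v\hat L_vx_v^-+O(1).
\]
Thus $\mathcal E\to+\infty$ at infinity exactly when the stated inequalities hold; for necessity take $x=T\one_X$. By strict convexity this is equivalent to the existence of a critical point, which is then unique. Every solution then stays in a compact convex sublevel set, on which the Hessian is uniformly positive definite. So it converges exponentially. Conversely, the limit of a convergent solution is a critical point.
\end{proof}

We end with an example in which no information about the radii is available beforehand.

\begin{ex}
Let $\Gamma$ be the graph of any convex 3-polytope. Let $G$ be its vertex-face incidence graph, which is a 3-connected quadrangulation of the sphere, and put $\Theta\equiv\frac\pi2$. Then \eqref{face} holds. Every 4-cycle of $G$ bounds a face and all other cycles have length at least six, so \eqref{condition} holds too. By Theorem~\ref{thm1}, from all radii of area $4\pi$ the flow \eqref{flow} converges exponentially fast to a pattern on the round sphere. At each $v_f$ four circles meet at right angles, so opposite circles are tangent. The limit is the Koebe circle packing of $\Gamma$, together with its orthogonal dual packing.
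\end{ex}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{vari}]
We omit $e$ from the notation. Napier's analogies for the triangle $vwv_f$ give
\begin{align*}
\tan\frac{\beta_v-\beta_w}2&=\frac{\sin\frac{r_w-r_v}2}{\sin\frac{r_w+r_v}2}\cot\frac\Phi2=\tanh\frac{u_w-u_v}2\tan\frac\Theta2,\\
\cot\frac{\beta_v+\beta_w}2&=\frac{\cos\frac{r_v+r_w}2}{\cos\frac{r_v-r_w}2}\tan\frac\Phi2=-\tanh\frac{u_v+u_w}2\tan\frac\Phi2 .
\end{align*}
The two half-angles on the left lie in $(-\frac\pi2,\frac\pi2)$ and $(0,\pi)$ respectively. Solving for them and adding gives the formula for $\beta_v$. The area is $\beta_v+\beta_w+\Phi-\pi=2a_e$. By the law of cosines,
\[
\cosh(u_w-u_v)+\cos\Theta=\frac{1-\cos d}{\sin r_v\sin r_w},\qquad
\cosh(u_v+u_w)+\cos\Phi=\frac{1+\cos d}{\sin r_v\sin r_w}.
\]
By the law of sines, $\ell\sin d=2\sin r_v\sin r_w\sin\Theta$. Hence
\[
2g_\Theta'(u_w-u_v)=\frac{\ell\sin d}{2(1-\cos d)},\qquad 2g_\Phi'(u_v+u_w)=\frac{\ell\sin d}{2(1+\cos d)} .
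\]
The sum and the difference of these are the stated derivatives.
\end{proof}

The next proof compares a trajectory with a definable curve on which the gradient is smallest, an idea of Kurdyka \cite{Kur}. The radial part of the gradient plays a central role in \cite{KMP}; see \cite{DJK} for recent work on trajectories going to infinity. We use the monotonicity theorem, definable choice, $C^2$ cell decomposition and the finiteness of critical values, for which we refer to \cite{DM}.

\begin{proof}[Proof of Lemma \ref{escape}]
By hypothesis there is $\delta\in(0,1)$ such that
\begin{equation}\label{angle}
-\nabla H(z)\cdot z\le(1-\delta)|\nabla H(z)||z|\qquad\text{whenever } |z|\ge1/\delta,\ |\nabla H(z)|\le\delta .
\end{equation}
By \L ojasiewicz's theorem \cite[Theorem 2.2]{AMA}, either $y(t)$ converges, necessarily to a critical point, or $|y(t)|\to\infty$. Suppose the latter. Then $\sigma=-H(y(t))$ increases strictly to a finite limit $b$, and we use $\sigma$ as the parameter. Choose $\sigma_0<b$ so close to $b$ that $\rho(\sigma)=|y(\sigma)|$ is defined and positive on $(\sigma_0,b)$, and $-H$ has no critical value in this interval. For $\sigma\in(\sigma_0,b)$ put
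\begin{gather*}
\eta_0(\sigma)=\min\{|z|:H(z)=-\sigma\},\\
p(\sigma,R)=\max\Bigl\{\frac1{|\nabla H(z)|}:H(z)=-\sigma,\ |z|\le R\Bigr\},\qquad R\ge\eta_0(\sigma).
\end{gather*}
These functions are definable, and $p$ is positive and nondecreasing in $R$. Since $|dy/d\sigma|=1/|\nabla H(y)|$,
\begin{equation}\label{speed}
\rho'(\sigma)\le p(\sigma,R)\qquad\text{whenever }R\ge\rho(\sigma).
\end{equation}

\emph{Step 1. Let $\sigma_0<b'\le b$. If $R\ge\eta_0$ is a definable $C^1$ function and $R(\sigma)\to\infty$ as $\sigma\uparrow b'$, then $R'>p(\sigma,R)$ near $b'$.}

Choose a definable curve $z(\sigma)$ attaining the maximum in $p(\sigma,R(\sigma))$. It is $C^1$ near $b'$. Differentiating $H(z)=-\sigma$ gives
\begin{equation}\label{pz}
p(\sigma,R)=-\frac{\nabla H(z)}{|\nabla H(z)|}\cdot z'\le|z'| .
\end{equation}
If $z$ is bounded near $b'$, then its coordinates are monotone there, so it has finite length and $\int^{b'}p<\infty$.

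Otherwise $|z|\to\infty$. The bounded definable function $z'/|z'|$ has a limit $\omega$. If $\Lambda(\sigma)$ denotes the arc length of $z$, then $z=(\omega+o(1))\Lambda$. Thus $z/|z|\to\omega$ and $|z|/\Lambda\to1$. Where $|\nabla H(z)|\le\delta$, \eqref{angle} and \eqref{pz} give $p\le(1-\delta+o(1))|z'|$. Elsewhere $p\le1/\delta$. Integrating, we obtain
\[
\int^\sigma p\le(1-\tfrac\delta2)|z(\sigma)|+C\le(1-\tfrac\delta2)R(\sigma)+C .
\]
In both cases $R-\int^\sigma p\to+\infty$. The definable function $R'-p$ has constant sign near $b'$, so it is positive there.

\emph{Step 2. There is a function as in Step 1 with $R'=p(\sigma,R)$.}

Apply cell decomposition and increase $\sigma_0$. We obtain definable $C^2$ functions $\eta_0<\dots<\eta_m$ on $(\sigma_0,b)$ such that $p$ is $C^2$ on each band $\{\eta_j<R<\eta_{j+1}\}$, where $\eta_{m+1}=+\infty$.

If $\eta_j$ is bounded near $b$, then $\rho>\eta_j$ near $b$. If not, then $\eta_j\to\infty$. In that case Step 1 and \eqref{speed} show that, near $b$, we have $(\eta_j-\rho)'>0$ wherever $\rho\le\eta_j$. So either $\rho>\eta_j$ near $b$ or $\rho<\eta_j$ near $b$. Since $\rho\ge\eta_0$, there are $j$ and $\sigma_1$ such that
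\[
\eta_j<\rho<\eta_{j+1}\quad\text{on }[\sigma_1,b).
\]
If $j<m$, then $\eta_{j+1}\to\infty$, and by Step 1 we may also assume $\eta_{j+1}'>p(\sigma,\eta_{j+1})$ on $[\sigma_1,b)$.

Let $R$ be a maximal solution of $R'=p(\sigma,R)$ in this band with $\rho(\sigma_1)<R(\sigma_1)<\eta_{j+1}(\sigma_1)$. Say it is defined on $[\sigma_1,b')$. By \eqref{speed}, $R-\rho$ is nondecreasing. If $j<m$, then so is $\eta_{j+1}-R$, by the monotonicity of $p$. If $b'=b$, then $R>\rho\to\infty$. If $b'<b$, then the increasing function $R$ cannot have a finite limit, since the limit point would lie in the band. So $R\to\infty$ in both cases.

Finally, put $\chi=\ln(R-\eta_j)-\ln(\eta_{j+1}-R)$, omitting the second term if $j=m$. This substitution is a definable $C^2$ diffeomorphism from the band onto $(\sigma_0,b)\times\R$. It turns the equation for $R$ into $\chi'=P(\sigma,\chi)$ with $P$ definable and $C^1$. By (P), $\chi$ is definable on $(\sigma_1,b')$, and hence so is $R$. This contradicts Step 1.
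\end{proof}

\end{document}
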